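# Product cycles in graph configuration spaces via the Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maciążek and Sawicki state that the second homology of the configuration spaces of a simple graph with a single vertex of degree greater than three is generated by product cycles. We show that this statement is false and give a short proof of its exact replacement: the quotient by product cycles is the same for all numbers of particles $n\geq 2$. This quotient vanishes for planar graphs and is infinite for a graph on eleven vertices. The proof embeds the Świątkowski complex in a Koszul complex and needs no induction on the graph. The same embedding gives short proofs of their results for wheel graphs, $K_{3,3}$ and $K_{2,p}$.

## 1 Introduction

The positions of $n$ indistinguishable particles on a graph $\Gamma$ form the space $C_n(\Gamma)$ of $n$-element subsets of $\Gamma$. Quantum statistics correspond to flat unitary bundles over this space, and the integral homology of $C_n(\Gamma)$ restricts which bundles occur. For this reason Maciążek and Sawicki [MS] looked for generators of homology that work for all $n$. The basic candidates are *product cycles*. These are tori in which particles travel around circles or exchange on junctions, in disjoint parts of the graph.

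Their general theorem [MS, §5.7] says that product cycles generate $H_2(C_n(\Gamma))$ whenever $\Gamma$ is simple and has exactly one vertex of degree greater than three. **This theorem cannot be proved as stated, because it is false** (subsection 3.2). We prove the following instead.

- For every connected graph, $H_2(C_n(\Gamma))$ is generated by product cycles, triple tori and two-particle classes (Theorem 3).
- If at most one vertex has degree greater than three, the quotient of $H_2(C_n(\Gamma))$ by product cycles does not depend on $n\ge2$. So the statement of [MS] holds for $\Gamma$ if and only if it holds for two particles on $\Gamma$ (Corollary 4). This is the case for planar graphs (Proposition 6).

The other results of [MS] on generators concern i) wheel graphs, ii) the graph $K_{3,3}$, iii) the graphs $K_{2,p}$. We prove these in section 4, for all $n$ and without computer calculations.

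The closest earlier work is that of An and Knudsen [AK], who proved that product cycles and triple tori generate $H_2$ for planar graphs. They use an induction on the first Betti number, two further inductions on cuts, and a separate analysis of $3$-connected graphs. Their theorem follows from Theorem 3 and Proposition 6.

For two particles, the planar case goes back to Barnett and Farber [BF]. Barnett [B] found an exceptional class on $K_{3,4}$, which van der Holst, Norine and Thomas [HNT] generalised to *quads*. Our counterexample is one of their quads with an extra edge. The triple torus appears in [KP, CL, WG, MS].

The only result about configuration spaces that our proofs take from the literature is the chain model of [Ś, ADK1]. The use of its module structure, and the device of identifying the edges in each component of a graph with vertices removed, come from [ADK1, ADK2]. The simplification here is to enlarge the model to a full Koszul complex, write a given cycle as a boundary there, and read off the generators from the bounding chain.

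## 2 Configuration spaces of graphs and Koszul complexes

Throughout, $\Gamma=(V,E)$ is finite and connected, and $e$ is a fixed edge. Self-loops are subdivided and multiple edges are allowed. Homology has integer coefficients. Questions about $H_2$ for disconnected graphs reduce to the components by the Künneth formula and Lemma 2.

### 2.1 The Świątkowski model

Let $R=\mathbb Z[E]$ be the polynomial ring on the edges. For a vertex $v$, let $U_v$ be the group of integer combinations of half-edges at $v$ whose coefficients sum to zero. Put
$$U=\bigoplus_{v\in V}U_v,\qquad \mathcal K=R\otimes\Lambda U .$$
Let $\partial$ be the $R$-linear graded derivation of $\mathcal K$ that replaces each half-edge by its edge. Elements of $U$ have degree $1$ and weight $1$. Edges have degree $0$ and weight $1$. Numerical subscripts on complexes denote degree.

The reduced Świątkowski complex is the subcomplex
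$$S=\bigotimes_{v\in V}S(v)\subset\mathcal K,\qquad S(v)=R\otimes(\mathbb Z\oplus U_v),$$
where the tensor product over vertices is taken over $R$. It is spanned by the products with at most one factor from each $U_v$. By [ADK1, Theorem 4.5 and Proposition 4.9], *$H_d(C_n(\Gamma))$ is the weight $n$ part of $H_d(S)$.*

The homology of the larger complex is given by a standard fact.

**Lemma 1.** *Let $\partial:A\to B$ be a map of finitely generated free abelian groups with free cokernel. The Koszul complex $\operatorname{Sym}B\otimes\Lambda A$ has homology $\operatorname{Sym}(\operatorname{coker}\partial)\otimes\Lambda(\ker\partial)$.*

*Proof.* In suitable bases the complex is a tensor product of factors of three kinds: $\mathbb Z[x]$ and $\Lambda[u]$ with zero differential, and $\mathbb Z[x]\otimes\Lambda[u]$ with $\partial u=x$. The last has homology $\mathbb Z$. Apply the Künneth formula. ∎

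For $W\subset V$, let $\Gamma-W$ be the space obtained by removing the points of $W$ and keeping all open edges. Put
$$U(W)=\bigoplus_{v\notin W}U_v,\qquad \mathcal K(W)=R\otimes\Lambda U(W).$$
The homology sequence of $\Gamma-W$ relative to the midpoints of the edges is
$$0\to H_1(\Gamma-W)\to U(W)\xrightarrow{\partial}\mathbb ZE\to H_0(\Gamma-W)\to0 .$$
Hence Lemma 1 gives
$$H_*(\mathcal K(W))=R_W\otimes\Lambda H_1(\Gamma-W),\tag{1}$$
where $R_W=R/(\partial U(W))$ is the polynomial ring on the components of $\Gamma-W$. In particular $H_*(\mathcal K)=\mathbb Z[e]\otimes\Lambda H$, where $H:=H_1(\Gamma)\subset U$.

### 2.2 $O$-cycles, $Y$-cycles and triple tori

An *$O$-cycle* is the element of $H$ given by an oriented embedded circle. A *$Y$-cycle* at $v$ is
$$\partial\big((h_1-h_0)(h_2-h_0)\big)=e_0(h_1-h_2)+e_1(h_2-h_0)+e_2(h_0-h_1),$$
where $h_0,h_1,h_2$ are distinct half-edges at $v$, lying on edges $e_0,e_1,e_2$. Thus $\Lambda^2U_v$ has a basis whose boundaries are $Y$-cycles.

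A *product cycle* is a product of $O$-cycles and $Y$-cycles, no two of which use the same $U_v$, multiplied by a monomial in the edges. The monomial records the free particles. These cycles span the same classes as the product cycles of [MS], since a free particle at a vertex can be moved onto an edge.

The next lemma is known [KP, HKRS, ADK1], and is immediate in this setting.

**Lemma 2.** *Every $1$-cycle of $\mathcal K(W)$ is an $R$-combination of $O$-cycles and $Y$-cycles in $\Gamma-W$, plus the boundary of an element of $S_2\cap\mathcal K(W)$.*

*Proof.* Use (1) and the decomposition $\mathcal K(W)_2=(S_2\cap\mathcal K(W))\oplus\bigoplus_{v\notin W}R\otimes\Lambda^2U_v$. ∎

Suppose that four internally disjoint paths join two vertices $v\neq v'$, forming a subdivided graph $\Theta_4$. Number them $0,1,2,3$. For $i=1,2,3$, let $\gamma_i$ be the $O$-cycle that leaves $v$ along path $i$ and returns along path $0$. Write $\gamma_i=u_i+p_i$ with $u_i\in U_v$ and $p_i\in U(\{v\})$, and set
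$$w_\Theta=u_1u_2u_3+u_1u_2p_3+u_2u_3p_1+u_3u_1p_2 .$$
Since $\partial p_i=-\partial u_i$, we get
$$\partial w_\Theta=\partial(u_1u_2)\,p_3+\partial(u_2u_3)\,p_1+\partial(u_3u_1)\,p_2\in S_2. \tag{2}$$
Up to sign, this cycle is the *triple torus* of [MS, §5.6].

## 3 When do product cycles generate $H_2(C_n(\Gamma))$?

### 3.1 Reduction to two particles

There are no $3$-chains of weight $2$. So by (1) the two-particle homology is
$$\mathcal Z:=H_2(C_2(\Gamma))=\Lambda^2H\cap S=\ker\Big(\Lambda^2H\to\bigoplus_v\Lambda^2U_v\Big).\tag{3}$$
Let $\varepsilon:\mathcal K\to\Lambda U$ set every edge variable equal to $1$. Then $\varepsilon\partial=0$ and $\varepsilon(S)\subset S$.

**Theorem 3.** *Let $z\in S_2$ be a cycle of weight $n\geq2$. Then $\varepsilon(z)\in\mathcal Z$, and $z-e^{n-2}\varepsilon(z)$ is homologous in $S$ to an integer combination of product cycles with a $Y$-factor and of triple tori multiplied by $e^{n-3}$.*

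The strategy is to bound this difference by a $3$-chain of $\mathcal K$. Terms of that chain with three factors at one vertex give triple tori. Terms with two factors at one vertex give product cycles. The remaining terms already lie in $S$.

*Proof.* By (1),
$$z=e^{n-2}\xi+\partial w,\qquad \xi\in\Lambda^2H,\quad w\in\mathcal K_3 ,$$
with $w$ of weight $n$. Applying $\varepsilon$ gives $\xi=\varepsilon(z)\in S$. Hence $\xi\in\mathcal Z$ and $\partial w\in S_2$. It remains to analyse $\partial w$, and we may assume $n\ge3$.

*Three factors at one vertex.* Let $\tau_v(w)$ be the component of $w$ in $R\otimes\Lambda^3U_v$. Fix $v$. We shall make $\tau_v(w)$ zero without changing any other $\tau_{v'}(w)$, while $\partial w$ changes only by triple tori times $e^{n-3}$. If $v$ has degree at most three, there is nothing to do.

Consider the chain map $\mathcal K\to R_{\{v\}}\otimes\Lambda U_v$ that kills $U(\{v\})$ and its boundaries. It kills $S_2$, so it sends $w$ to a cycle, namely the image of $\tau_v(w)$. Its target is the Koszul complex of $U_v\to H_0(\Gamma-v)$. This map has cokernel $H_0(\Gamma)=\mathbb Z$, and we denote its kernel by $U_v^0$. Lemma 1 gives
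$$\tau_v(w)=\partial y+\sum_k(\partial b_k)\,y_k+e^{n-3}\eta,$$
with $y\in R\otimes\Lambda^4U_v$, $b_k\in U(\{v\})$, $y_k\in R\otimes\Lambda^3U_v$ and $\eta\in\Lambda^3U_v^0$. Subtract $\partial(y+\sum_k b_ky_k)$ from $w$. This changes neither $\partial w$ nor any other $\tau_{v'}(w)$, and leaves $\tau_v(w)=e^{n-3}\eta$.

In each component $C$ of $\Gamma-v$, choose a spanning tree and a half-edge $h_C$ at $v$ pointing into $C$. The differences $h-h_C$, where $h\neq h_C$ points into $C$, form a basis of $U_v^0$. Each of them closes up through the tree to an $O$-cycle. Take three distinct basis elements $u_1,u_2,u_3$, with $O$-cycles $\gamma_1,\gamma_2,\gamma_3$. The product $\gamma=\gamma_1\gamma_2\gamma_3$ is a cycle of $\mathcal K$ with $\tau_v(\gamma)=u_1u_2u_3$. There are two cases.

- Suppose $\tau_{v'}(\gamma)=0$ for all $v'\neq v$. Subtracting a multiple of $e^{n-3}\gamma$ from $w$ removes the term $u_1u_2u_3$ from $\eta$ and does not change $\partial w$.
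- Suppose $\tau_{v'}(\gamma)\neq0$ for some $v'\neq v$. Then all three circles pass through $v'$, and together they use at least four edges there. Their union in $\Gamma-v$ is a tree with four ends, so it consists of four arms issuing from $v'$. The circles therefore form a subdivided $\Theta_4$. Subtracting a multiple of $e^{n-3}w_\Theta$ removes the term $u_1u_2u_3$ and changes $\partial w$ by a multiple of $e^{n-3}$ times the triple torus (2).

Neither operation affects the other $\tau_{v'}(w)$. Treating each vertex once, we may assume that all $\tau_v(w)$ vanish.

*Two factors at one vertex.* Choose bases $\{\omega_{v,i}\}$ of the groups $\Lambda^2U_v$ such that each $\partial\omega_{v,i}$ is a $Y$-cycle. Now
$$w=s+\sum_{v,i}\omega_{v,i}\,x_{v,i},\qquad s\in S_3,\quad x_{v,i}\in R\otimes U(\{v\}),$$
and so
$$\partial w=\partial s+\sum_{v,i}(\partial\omega_{v,i})\,x_{v,i}+\sum_{v,i}\omega_{v,i}\,\partial x_{v,i}.$$
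Everything except the last sum lies in $S_2$, and the $\omega_{v,i}$ form an $R$-basis of $\mathcal K_2/S_2$. Hence $\partial x_{v,i}=0$ for all $v,i$. By Lemma 2 with $W=\{v\}$, each $(\partial\omega_{v,i})x_{v,i}$ is homologous in $S$ to a combination of product cycles of types $Y\times O$ and $Y\times Y$. ∎

Let $P_n\subset H_2(C_n(\Gamma))$ be the span of product cycles. In particular, $P_2\subset\mathcal Z$ is spanned by products of two disjoint $O$-cycles.

**Corollary 4.** *Suppose that $\Gamma$ has at most one vertex of degree greater than three or, more generally, contains no subdivided $\Theta_4$. Then for every $n\geq2$,*
$$H_2(C_n(\Gamma))/P_n\;\cong\;\mathcal Z/P_2 .$$

*Proof.* The map $\varepsilon:H_2(C_n(\Gamma))\to\mathcal Z$ is onto, because $\varepsilon(e^{n-2}\xi)=\xi$. It kills products with a $Y$-factor, so $\varepsilon(P_n)=P_2$. There are no triple tori, so by Theorem 3 its kernel lies in $P_n$. ∎

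### 3.2 A counterexample

Take two disjoint copies of $K_{2,3}$, and join the three bivalent vertices of one to those of the other by a matching. The result is a simple cubic graph $G$ with $10$ vertices and $15$ edges. Let $G^+$ be $G$ with a pendant edge attached at one vertex. It is simple and has exactly one vertex of degree greater than three.

**Proposition 5.** *For $\Gamma=G$ or $G^+$ and every $n\geq2$, the group $H_2(C_n(\Gamma))/P_n$ is infinite.*

*Proof.* The pendant edge lies on no circle, so both graphs have the same $\mathcal Z$ and $P_2$. For $G$, the group $H$ has rank $6$ and each $\Lambda^2U_v$ has rank $1$. By (3),
$$\operatorname{rk}\mathcal Z\geq\binom62-10=5 .$$

Every circle that meets a copy of $K_{2,3}$ contains at least two of the three matched vertices of that copy. Hence two disjoint circles cannot meet the same copy, and each of them lies in a copy of its own. Since $H_1(K_{2,3})$ has rank $2$, we get $\operatorname{rk}P_2\le 2\cdot2=4$. Now apply Corollary 4. ∎

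The graph $G^+$ contradicts the theorem of [MS, §5.7], even over $\mathbb Q$. The graph $G$ contradicts the lemma on bivalent blow-ups used there, which would imply generation by product cycles for all cubic graphs.

### 3.3 Planar graphs

The following is the unordered version of the planar result of [BF].

**Proposition 6.** *If $\Gamma$ is planar, then $\mathcal Z=P_2$. Hence, if $\Gamma$ is planar and has at most one vertex of degree greater than three, product cycles generate $H_2(C_n(\Gamma))$ for all $n$.*

*Proof.* Embed $\Gamma$ in the sphere. The oriented boundaries $f_i$ of the faces span $H$ and sum to zero. Write $\xi\in\mathcal Z$ as $\sum_{i<j}m_{ij}f_if_j$, where $m$ is a skew-symmetric integer matrix.

Take two edges at a vertex $v$, one between faces $i,j$ and one between faces $k,l$. Evaluating $\xi$ on this pair of edges gives
$$m_{ik}-m_{il}-m_{jk}+m_{jl}=0,$$
because $\xi$ has no component in $\Lambda^2U_v$. Summing over consecutive edges around $v$ extends this identity to any four faces at $v$. Setting $l=j$ gives $m_{ik}=m_{ij}+m_{jk}$ for any three faces at $v$.

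Thus $m$ defines a $1$-cocycle on the dual cell decomposition of the sphere, which must be a coboundary. So there are integers $g_i$ such that $m_{ij}=g_j-g_i$ whenever faces $i,j$ share an edge. By additivity the same holds whenever they share a vertex. Since
$$\sum_{i<j}(g_j-g_i)f_if_j=\Big(\sum_if_i\Big)\Big(\sum_jg_jf_j\Big)=0,$$
we have $\xi=\sum_{i<j}(m_{ij}-g_j+g_i)f_if_j$. Only pairs of faces with disjoint boundaries contribute, and each $f_i$ is a sum of $O$-cycles in the boundary of its face. Hence $\xi\in P_2$. The second assertion follows from Corollary 4. ∎

*Remark.* By (3), $\mathcal Z$ is the group of skew-symmetric $2$-cycles studied in [HNT]. It is shown there that $\mathcal Z$ is spanned by $P_2$ and the skew-symmetric quad $2$-cycles. Together with Theorem 3, this shows that product cycles, triple tori and quads generate the $R$-module $H_2(S)$ for every $\Gamma$. This answers the question on non-planar graphs in [AK, §1.1] in degree two. We do not use this remark elsewhere.

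## 4 Calculation of homology groups for three families

### 4.1 Trivalent vertices

Let $T$ be a set of trivalent vertices. For $v\in T$, let $\omega_v$ generate $\Lambda^2U_v$, and let $c_v=\partial\omega_v$ be its $Y$-cycle. Replace the factor $S(v)$ of $S$ by
$$\widehat S(v)=R\otimes(\Lambda U_v\oplus\mathbb Za_v),$$
where $a_v$ has degree $1$ and weight $2$. The differential extends that of $S(v)$ by $a_v\mapsto0$ and $\omega_v\mapsto c_v-a_v$.

This is the direct sum of $S(v)$ and the contractible complex spanned by $\omega_v$ and $c_v-a_v$. So the resulting complex $\widehat S$ retracts onto $S$ by a homotopy equivalence with $a_v\mapsto c_v$ and $\omega_v\mapsto0$.

Writing $a_W=\prod_{v\in W}a_v$, we have
$$\widehat S=\bigoplus_{W\subset T}a_W\mathcal K^W,$$
where $\mathcal K^W\subset\mathcal K(W)$ allows at most one factor from each $U_v$ with $v\notin T$. The differential is $\partial+\delta$. Here $\partial$ is the Koszul differential, and $\delta$ is the signed sum over $v\in T$ of the operations replacing $\omega_v$ by $-a_v$.

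**Lemma 7.** *Let $M_W\subset a_W\mathcal K^W$ be bigraded groups of $\partial$-cycles that map isomorphically onto the $\partial$-homology. If $M=\bigoplus_WM_W$ is closed under $\delta$, then $(M,\delta)\to\widehat S$ is a quasi-isomorphism. The same holds for the subcomplexes given by $|W|\geq k$.*

*Proof.* The inclusion is a quasi-isomorphism on each quotient of the finite filtration by $|W|$. Apply the five lemma. ∎

Call a chain *elementary* if it is an $R$-combination of terms $a_Wc$, where $c$ is $1$, an $O$-cycle in $\Gamma-W$, or a $Y$-cycle at a vertex outside $T$. Elementary chains are killed by both $\partial$ and $\delta$, and they retract to combinations of product cycles.

### 4.2 Wheel graphs

Let $\Gamma$ be the wheel with hub $*$ and rim vertices $T=\{1,\dots,m\}$, where $m\geq3$. For $W\subset T$, let $j(W)$ be the number of rim edges with both ends in $W$.

**Theorem 8.** *All groups $H_d(C_n(\Gamma))$ are free and generated by product cycles. The rank of $H_d(C_n(\Gamma))$ is the coefficient of $t^dq^n$ in*
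$$\frac{1+mtq-(m-1)tq^2}{1-q}+\sum_{\emptyset\neq W\subset T}(tq^2)^{|W|}\left(\frac{1+t}{(1-q)^{j(W)+1}}+t\,\frac{(m-1)q-1}{(1-q)^{2|W|}}\right).$$

*Proof.* We have $\mathcal K^W=\mathcal K(W\cup\{*\})\otimes_RS(*)$.

First let $W\neq\emptyset$. Then $\Gamma-W-*$ has $2|W|$ components, all contractible. By (1), $\mathcal K^W$ maps quasi-isomorphically to the two-term complex
$$R'\otimes U_*\to R',\qquad R'=R_{W\cup\{*\}}.\tag{4}$$
Its cokernel is $R_W$, a polynomial ring in $j(W)+1$ variables. By Lemma 1, its kernel is spanned over $R'$ by $Y$-cycles at the hub and by differences of half-edges pointing into the same component. These differences are images of $O$-cycles in $\Gamma-W$.

Both homology groups are therefore free abelian, and we can choose $M_W$ to consist of elementary chains. For $W=\{v\}$, we represent the cokernel by the chains $e^ka_v$.

Now let $W=\emptyset$. Let $\rho$ be the $O$-cycle of the rim. For $1\le i<m$, let $\gamma_i$ be the $O$-cycle of the triangle on $*,i,i+1$. The complex $\mathcal K^\emptyset$ contains $\mathcal K(\{*\})$, with quotient $\mathcal K(\{*\})\otimes U_*$, and the hub components of the $\gamma_i$ form a basis of $U_*$. By (1) we may therefore take $M_\emptyset$ to have the $\mathbb Z[e]$-basis $1,\rho,\gamma_i,\rho\gamma_i$.

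The only non-zero differentials in $M$ are
$$\delta(e^k\rho\gamma_i)=e^k(\pm a_i\pm a_{i+1}),\qquad 1\le i<m .$$
These elements, together with the $e^ka_1$, form a basis of $\bigoplus_i\mathbb Z[e]a_i$. So $H_*(M)$ is the quotient of a free abelian group of elementary chains by a direct summand. By Lemma 7, this proves freeness and generation.

In the series, the first term counts $1,\rho,\gamma_i$ and subtracts these boundaries. The sum counts the cokernel and kernel of (4), the latter by rank–nullity. ∎

For example, $m=4$ gives $\beta_3=4,30,90,196$ for $n=5,6,7,8$, in agreement with the computer calculations in [MS].

### 4.3 Graph $K_{3,3}$

**Theorem 9.** *For $d\neq3$, product cycles generate $H_d(C_n(K_{3,3}))$. The quotient of $H_3(C_n(K_{3,3}))$ by product cycles is $\mathbb Z$ for $n\geq4$ and zero otherwise. The groups with $d\geq2$ are free. For $n\leq3$ they vanish, except that $H_2(C_3(K_{3,3}))=\mathbb Z^8$. For $n\geq4$ their ranks are*
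$$\beta_2=9n-17,\qquad\beta_3=1+9(n-4)+20\binom{n-4}2,\qquad\beta_d=\binom6d\binom{n-4}{2d-4}\quad(d\geq4).$$

*Proof.* Take $T=V$ and order the edges, starting with $e$. Let $E_W$ consist of the first edge of each component of $\Gamma-W$. Following (1), put
$$M_W=a_W\,\mathbb Z[E_W]\otimes\Lambda H_1(\Gamma-W).$$

We check that $M$ is closed under $\delta$. Clearly $E_W\subset E_{W\cup\{v\}}$. The coefficient of $\omega_v$ in $\xi\in\Lambda H_1(\Gamma-W)$ is obtained by contracting $\xi$ with the two coordinates of $U_v$. It therefore lies in
$$\Lambda H_1(\Gamma-W)\cap\Lambda U(W\cup\{v\})=\Lambda H_1(\Gamma-W-v).$$
So Lemma 7 applies.

The rank of $H_1(\Gamma-W)$ is $4$ for $W=\emptyset$, $2$ for a single vertex, $1$ for two adjacent vertices, and $0$ otherwise. The projection $H\to U_v$ is onto, with kernel $H_1(\Gamma-v)$. The projection $H_1(\Gamma-v)\to U_{v'}$ has rank one if $v'$ is adjacent to $v$, and is an isomorphism if $v'\neq v$ lies on the same side as $v$. Hence $M$ is the direct sum of a group of elementary chains and of the following three complexes, each tensored with $\mathbb Z[e]$.

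i) $\Lambda^2H\to\bigoplus_v\mathbb Za_v$. Write $H=A\otimes A$, where $A=\{x\in\mathbb Z^3:\sum x_i=0\}$. Over $\mathbb Q$,
$$\Lambda^2H=(\operatorname{Sym}^2A\otimes\Lambda^2A)\oplus(\Lambda^2A\otimes\operatorname{Sym}^2A).$$
Up to sign, the six coordinates of the map are $x_i^2\otimes\det$ and $\det\otimes x_i^2$. The forms $x_1^2,x_2^2,(x_1+x_2)^2$ are independent, so the map is injective. This complex contributes only to $H_1$.

ii) $\Lambda^3H\to\bigoplus_va_vH_1(\Gamma-v)$. Contraction with volume forms identifies this map, up to signs, with the dual of $\bigoplus_vH_1(\Gamma-v)\to H$. The latter is onto, because circles of length four span $H$. So our map is split injective. Its cokernel is $\mathbb Z^8$, in degree $2$ and weight $3$.

iii) $\Lambda^4H\to\bigoplus_va_v\Lambda^2H_1(\Gamma-v)\to\bigoplus\mathbb Za_va_{v'}$, where the last sum is over pairs on the same side. This has the form $\mathbb Z\to\mathbb Z^6\to\mathbb Z^6$, and all entries of the first map are $\pm1$. The second map has two blocks, each an incidence matrix of a triangle with some choice of signs. Each block has a unimodular $2\times2$ minor. Since $\delta^2=0$, it also kills a vector with entries $\pm1$. So each block has kernel $\mathbb Z$ and cokernel $\mathbb Z$. The homology is $\mathbb Z$ in degree $3$ and $\mathbb Z^2$ in degree $2$, both in weight $4$.

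Thus all of $H_*(M)$ is represented by elementary chains, except for the summand $\mathbb Z[e]$ in degree $3$ coming from iii), which has $|W|=1$. The graph has no two disjoint circles, so every product $3$-cycle has at least two $Y$-factors and lifts to the subcomplex $|W|\geq2$. By Lemma 7, its component in the exceptional summand is zero. This proves the claims about generators and freeness.

It remains to count the other summands of $M$ in degrees at least $2$. Each of the nine adjacent pairs leaves two components, and contributes $n-3$ to $\beta_2$ and $n-4$ to $\beta_3$. Each $W$ with $|W|=d\geq3$ leaves $2d-3$ contractible components, and contributes $\binom{n-4}{2d-4}$ to $\beta_d$. ∎

### 4.4 Triple tori and graphs $K_{2,p}$

We use the homeomorphic graph $\Theta_p$, with vertices $v,v'$ and edges $e=e_0,\dots,e_{p-1}$. Primes refer to $v'$. For indices in $\{1,\dots,p-1\}$, put
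$$u_i=h_i-h_0,\quad x_i=e_i-e_0,\quad c_{ij}=x_iu_j-x_ju_i,\quad\theta_{ijk}=c_{ij}u_k'+c_{jk}u_i'+c_{ki}u_j'.$$
The $c_{ij}$ are $Y$-cycles, and the $\theta_{ijk}$ are triple tori up to sign. Both are alternating in their indices.

**Theorem 10.** *The homology of $C_n(K_{2,p})$ is free and vanishes above degree $2$. The $R$-module $H_2(S)$ is presented by the generators $c_{ij}c'_{kl}$ and $\theta_{ijk}$ and the following relations:*

a) *$x_ic_{jk}+x_jc_{ki}+x_kc_{ij}=0$, applied to either factor of a product;*

b) $c_{ij}c'_{kl}-c_{ik}c'_{jl}+c_{il}c'_{jk}+c_{jk}c'_{il}-c_{jl}c'_{ik}+c_{kl}c'_{ij}=0$;

c) $x_l\theta_{ijk}=c_{ij}c'_{lk}+c_{jk}c'_{li}+c_{ki}c'_{lj}$.

*Proof.* By Lemma 1, $R\otimes\Lambda U_v$ is a free resolution of $\mathbb Z[e]$. Hence $R\otimes\Lambda^{\geq2}U_v$ resolves $N=\ker(R\otimes U_v\to R)$. In particular, $N$ has generators $c_{ij}$ and relations a). Define $N'$ in the same way at $v'$.

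The complex $S$ ends in degree $2$, so $H_2(S)$ is free abelian. The subcomplex $N\otimes_RS(v')\subset S$ gives an exact sequence
$$0\to\mathbb Z[e]\otimes\Lambda^2U_v\to H_1(S)\to\mathbb Z[e]\otimes U_{v'}\to0,$$
so $H_1(S)$ is free as well.

Let $L=N\otimes\Lambda U_{v'}$, graded by the second factor. Its $1$-cycles form $H_2(S)$, and $L_2/\partial L_3=N\otimes_RN'$. This gives an exact sequence
$$0\to H_2(L)\to N\otimes_RN'\to H_2(S)\to H_1(L)\to0.\tag{5}$$

Consider the quotient complex $Q=R\otimes\Lambda^{\geq2}U_v\otimes\Lambda U_{v'}$ of $\mathcal K$. It is the tensor product of two bounded free resolutions. So it maps quasi-isomorphically both to $L$, shifted by $2$, and to $\mathbb Z[e]\otimes\Lambda^{\geq2}U_v$ with zero differential.

The second map shows that products of at least two distinct $O$-cycles $u_i-u_i'$ form a $\mathbb Z[e]$-basis of $H_*(Q)$. The first map sends a threefold product to $-\theta_{ijk}$. It sends a fourfold product to a cycle whose image in $N\otimes_RN'$ is the left side of b).

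By (5), the products $c_{ij}c'_{kl}$ are subject exactly to a) and b), and the $\theta_{ijk}$ with $i<j<k$ form a $\mathbb Z[e]$-basis modulo products. Relation c) follows from a) and the identity $x_lu_k'=c'_{lk}+x_ku_l'$.

Finally, c) reduces any relation to one in which the coefficients of the $\theta_{ijk}$ lie in $\mathbb Z[e]$. These coefficients must then vanish, and what remains follows from a) and b). ∎

## 5 Summary

The Koszul complex containing the Świątkowski complex has homology determined by $H_0(\Gamma)$ and $H_1(\Gamma)$ alone. Comparing the two complexes gives the following.

- The theorem of [MS] on graphs with one vertex of degree greater than three is false in general. For every $n\geq2$ its exact defect is the two-particle group $\mathcal Z/P_2$, which vanishes for planar graphs.
- For arbitrary graphs, triple tori are the only generators of $H_2$ needed beyond product cycles and two-particle classes.
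- The generating sets given in [MS] for wheel graphs, $K_{3,3}$ and $K_{2,p}$ are valid, and so is the absence of torsion for wheel graphs and $K_{2,p}$. The conclusions about flat bundles drawn there from this absence of torsion are unaffected by the counterexample.
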